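\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\area}{area}

\title[Macroscopic scalar curvature by the length--area method]{Macroscopic scalar curvature of surfaces\\ by the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the sharp Chodosh--Vikman bounds for balls in universal covers of surfaces, with their equality cases, by integrating a single function of two points in both orders.
\end{abstract}

\maketitle

\section*{AI usage statement}
The argument and the text of this note were produced by an AI system. The theorems are those of Chodosh and Vikman \cite{CV}; the contribution here is the proof.

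\section{Introduction}

Scalar curvature compares the volumes of very small balls with those in a model space. Making the comparison at a fixed radius, in the universal cover, leads to two well-known conjectures. The first goes back to Gromov \cite{Gromov1986}; see Guth's survey \cite{Guth2010}.

\begin{conj}[Generalized Geroch conjecture]\label{conj:torus}
For each $r>0$, the universal cover of a Riemannian $n$-torus contains an $r$-ball with at least the volume of an $r$-ball in $\RR^n$.
\end{conj}

The second was posed by Guth \cite{Guth2011}.

\begin{conj}\label{conj:hyperbolic}
Suppose that a metric $g$ on a closed hyperbolic $n$-manifold $M$ has less volume than the hyperbolic metric. For each $r>0$, the universal cover of $(M,g)$ then contains an $r$-ball with more volume than an $r$-ball in $\HH^n$.
\end{conj}

On surfaces, Katok's entropy inequality \cite{Katok} gives Conjecture~\ref{conj:hyperbolic} once $r$ is large in terms of $g$. Estimates with non-sharp constants can be found in \cite{Guth2011,Karam,Zhang}. Chodosh and Vikman \cite{CV} recently settled both conjectures for $n=2$. Their work has since been applied to systoles by Li \cite{Li}, and Karam and Sabourau \cite{KaramSabourau} have proved an analogue for graphs.

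The purpose of this note is to give a shorter and more elementary proof of the two theorems of \cite{CV}, which we now recall. Tildes denote lifts to the universal cover.

\begin{theo}[Chodosh--Vikman]\label{theo:torus}
If $g$ is a Riemannian metric on the two-torus $\Sigma$ and $r>0$, then
\begin{equation}\label{eq:torus}
\max_{x\in\tilde\Sigma}\area_{\tilde g}(B_{\tilde g}(x,r))\geq\pi r^2.
\end{equation}
For any one value of $r$, the two sides agree exactly when $g$ is flat.
\end{theo}

\begin{theo}[Chodosh--Vikman]\label{theo:hyperbolic}
Suppose that $\Sigma$ is a closed oriented surface of genus at least two, and that $g$ is a Riemannian metric with the same area as a hyperbolic metric on $\Sigma$. If $r>0$, then
\begin{equation}\label{eq:hyperbolic}
\max_{x\in\tilde\Sigma}\area_{\tilde g}(B_{\tilde g}(x,r))\geq2\pi(\cosh r-1).
\end{equation}
For any one value of $r$, the two sides agree exactly when $g$ has curvature $-1$ everywhere.
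\end{theo}

The proof in \cite{CV} takes place on the unit tangent bundle. It reparametrizes the geodesic flow, obtains an invariant measure from Liouville's theorem, and combines the flow with its reversal. The proof below needs no flow and no invariant measure. After uniformization it uses only polar coordinates, Fubini's theorem and, in higher genus, one application of Jensen's inequality.

\subsection{Outline of the proof}
For the torus, write $\tilde g=u^2g_{\RR^2}$ with $u$ periodic, and consider
\[
K(x,y)=\Big(\frac{r\,u(y)}{|x-y|}-u(y)^2\Big)_+,\qquad\text{where } a_+=\max\{a,0\}.
\]
A Euclidean ray from $x$ travels $\tilde g$-length at least $r$ before it leaves $B_{\tilde g}(x,r)$. Polar coordinates about $x$ therefore give
\[
\int_{\RR^2}K(x,y)\,dy\geq2\pi r^2-\area_{\tilde g}(B_{\tilde g}(x,r)).
\]
If we integrate in $x$ instead, then $u(y)$ is a constant, and polar coordinates about $y$ give
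\[
\int_{\RR^2}K(x,y)\,dx=\pi r^2.
\]
The two left-hand sides have the same mean over the torus, and \eqref{eq:torus} follows. In higher genus the second integral is a concave function of $u(y)^2$, so its mean is controlled by the total area.

\begin{rema}
From \cite{CV} we keep the plan of uniformizing, testing a ball against the rays of the constant curvature metric, and averaging over centers. Our average is taken with respect to the area of that metric, whereas theirs carries the extra weight $u$. Averaging over centers also appears in \cite{KS} and, for graphs, in \cite{KaramSabourau}. Integrating lengths over a family of rays is the classical length--area method \cite[Chapter 4]{Ahlfors}. The exchange of the two points in \eqref{eq:swap} is an elementary case of the mass transport principle of percolation theory \cite{BLPS,BS}, and we include its one-line proof.
\end{rema}

\section{Proofs of the two theorems}

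The uniformization theorem lets us write $g=u^2g_0$, where $u>0$ is smooth and $g_0$ is flat (genus one) or has curvature $-1$ (higher genus). Set $S(t)=t$ in the first case and $S(t)=\sinh t$ in the second. We also write $u$ for its lift to $\tilde\Sigma$.

The distance $|xy|$, the area elements $dx$ and $dy$, and the mean value $\fint_\Sigma$ all refer to $g_0$ or its lift. In polar coordinates about any point of $\tilde\Sigma$, the area element is $S(t)\,dt\,d\theta$. Given $r>0$, let $B(x)=B_{\tilde g}(x,r)$ be the open ball (the closed ball has the same area), and put
\[
A(x)\coloneqq\area_{\tilde g}(B(x))=\int_{B(x)}u(y)^2\,dy.
\]
This function descends to $\Sigma$.

\subsection{The mean area of a ball}
Both theorems come from the following estimate.

\begin{lemm}\label{lemm:mean}
For $v>0$ let $F(v)=2\pi\int_0^\infty\big(S(r)-\sqrt v\,S(t)\big)_+\sqrt v\,dt$. Then
\begin{equation}\label{eq:mean}
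\fint_\Sigma A\;\geq\;2\pi rS(r)-\fint_\Sigma F(u^2).
\end{equation}
\end{lemm}

\begin{proof}
For distinct $x,y\in\tilde\Sigma$ define
\[
K(x,y)\coloneqq\Big(\frac{S(r)\,u(y)}{S(|xy|)}-u(y)^2\Big)_+.
\]
Fix $x$. On each $\tilde g_0$-geodesic ray from $x$, the initial arc of $\tilde g$-length $\int u\,dt=r$ lies in $B(x)$, apart possibly from its endpoint. Since $dy/S(|xy|)=dt\,d\theta$ in polar coordinates about $x$, we get
\begin{equation}\label{eq:length-area}
A(x)+\int_{\tilde\Sigma}K(x,y)\,dy
\geq\int_{B(x)}\big(u(y)^2+K(x,y)\big)\,dy
\geq\int_{B(x)}\frac{S(r)\,u(y)}{S(|xy|)}\,dy
\geq2\pi rS(r).
\end{equation}
Now fix $y$. In polar coordinates about $y$, the definition of $F$ reads
\[
\int_{\tilde\Sigma}K(x,y)\,dx=F(u(y)^2).
\]
Finally, let $D$ be a measurable fundamental domain for the deck group $\Gamma$. We have $K\geq0$ and $K(\gamma x,\gamma y)=K(x,y)$ for $\gamma\in\Gamma$, so Fubini's theorem gives
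\begin{equation}\label{eq:swap}
\int_D\int_{\tilde\Sigma}K(x,y)\,dy\,dx
=\sum_{\gamma\in\Gamma}\int_{D\times\gamma D}K
=\sum_{\gamma\in\Gamma}\int_{\gamma^{-1}D\times D}K
=\int_DF(u(y)^2)\,dy.
\end{equation}
Averaging \eqref{eq:length-area} over $x\in D$ yields \eqref{eq:mean}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:torus}}
Here $S(t)=t$, and the substitution $s=\sqrt v\,t$ shows that $F(v)=2\pi\int_0^r(r-s)\,ds=\pi r^2$ for every $v$. By Lemma~\ref{lemm:mean},
\[
\max A\geq\fint_\Sigma A\geq2\pi r^2-\pi r^2=\pi r^2.
\]

A flat metric has $A\equiv\pi r^2$. Suppose conversely that $\max A=\pi r^2$. Then \eqref{eq:mean} is an equality, and hence so is each step of \eqref{eq:length-area} for almost every $x$. Equality in the middle step means that taking the positive part in the definition of $K$ had no effect. That is,
\begin{equation}\label{eq:rigid}
u(y)\,|xy|\leq r
\end{equation}
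for almost every pair with $y\in B(x)$. These pairs form an open set, so \eqref{eq:rigid} holds for all of them by continuity.

Let $u$ attain its maximum $m$ at $y$. If $u<m$ somewhere on a segment of Euclidean length $r/m$ starting at $y$, then this segment has $\tilde g$-length less than $r$. So does a slightly longer segment, and its far endpoint $x$ violates \eqref{eq:rigid}. Thus $u=m$ near $y$. The set $\{u=m\}$ is therefore open and closed, so $u$ is constant and $g$ is flat. \qed

\subsection{Proof of Theorem~\ref{theo:hyperbolic}}
By Gauss--Bonnet all hyperbolic metrics on $\Sigma$ have the same area, so the hypothesis says that $\fint_\Sigma u^2=1$. Now $S(t)=\sinh t$, and the substitution $s=\sqrt v\sinh t$, for which $ds=\sqrt{v+s^2}\,dt$, gives
\[
F(v)=2\pi\int_0^{\sinh r}(\sinh r-s)\sqrt{\frac{v}{v+s^2}}\;ds.
\]
For $s>0$ the function $v\mapsto v/(v+s^2)=1-s^2/(v+s^2)$ is strictly concave. Hence so is its square root, and so is $F$. By Jensen's inequality and the original definition of $F$,
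\begin{equation}\label{eq:jensen}
\fint_\Sigma F(u^2)\leq F(1)=2\pi\int_0^r(\sinh r-\sinh t)\,dt=2\pi r\sinh r-2\pi(\cosh r-1).
\end{equation}
Lemma~\ref{lemm:mean} now gives
\[
\max A\geq\fint_\Sigma A\geq2\pi(\cosh r-1).
\]

If $\max A=2\pi(\cosh r-1)$, then \eqref{eq:jensen} is an equality. Strict concavity forces $u^2\equiv1$, that is, $g=g_0$. Conversely, a metric of curvature $-1$ has $A\equiv2\pi(\cosh r-1)$. \qed

\begin{rema}
In higher genus $F$ is also strictly increasing. If $g$ has less area than $g_0$, then $\fint_\Sigma F(u^2)\leq F\big(\fint_\Sigma u^2\big)<F(1)$, which gives the strict inequality in Conjecture~\ref{conj:hyperbolic}.
\end{rema}

\end{document}
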